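# The Efficiency Bound for Regression Discontinuity Designs with Covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much precision covariates can add to a sharp regression discontinuity design (RDD). Under bounds on second derivatives, we derive the exact local asymptotic minimax risk among all estimators and the exact minimax excess length among all one-sided confidence intervals. The bound is not the local analogue of the semiparametric bound for randomized experiments. It involves the 4/3 moment of the conditional standard deviation of the outcome, and it is unaffected by observed effect heterogeneity when the covariate distribution is smooth. Linear, Lasso and optimal nonlinear adjustments of the outcome therefore miss the bound in general, by a factor that can be arbitrarily large. We attain it, up to any prescribed tolerance, by giving each unit its own bandwidth. The procedure allows any number of covariates and needs a first step that is consistent at no particular rate.

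## 1 Introduction

The regression discontinuity design (RDD) identifies a causal effect from the jump of a regression function at a cutoff (Hahn, Todd and van der Klaauw, 2001). Only observations near the cutoff are informative, so estimates are often imprecise, and researchers turn to predetermined covariates for help.

Calonico, Cattaneo, Farrell and Titiunik (2019) (hereafter, CCFT) studied linear covariate adjustment, and Frölich and Huber (2019) a fully nonparametric alternative. Arai, Otsu and Seo (2021) and Kreiß and Rothe (2023) handled many covariates by a localized Lasso under sparsity. Noack, Olma and Rothe (2021) (hereafter, NOR) replaced the outcome $Y$ by $Y-\eta(Z)$ for a function $\eta$ of the covariates learned from the data, and found the variance-minimizing $\eta$. The recent reweighting method of Ma, Sasaki and Yu (2026) is first-order equivalent to CCFT's for the sharp RDD estimand. These papers compare members of particular families of estimators. To our knowledge, the best precision attainable by any method has not been determined.

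For randomized experiments the answer is the bound of Hahn (1998), and regression adjustment attains it. NOR point out that their smallest variance has the same structure as that bound. It is proportional to
$$\mathbb E[\sigma_0^2(Z)+\sigma_1^2(Z)\mid X=0]+\tfrac12\mathrm{Var}(\Delta(Z)\mid X=0),$$
where $X$ is the running variable, $\sigma_t^2(Z)$ is the conditional variance of the outcome on side $t$ of the cutoff, and $\Delta(Z)$ is the conditional treatment effect. One might expect this to be the efficiency bound for the RDD. We show that both of its terms can be improved.

For point estimation, we obtain the exact asymptotic minimax risk (Theorem 1). Suppose that the curvature of $\mathbb E[Y|X,Z]$ in $X$ is bounded and that the law of $Z$ varies smoothly with $X$. Then the problem is exactly as hard as an RDD without covariates whose error variance is
$$\sigma_*^2=\Big(\tfrac12\,\mathbb E\big[\sigma_0^{4/3}(Z)+\sigma_1^{4/3}(Z)\,\big|\,X=0\big]\Big)^{3/2}.\tag{1}$$
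The heterogeneity term disappears because the covariate distribution has no jump, so it need not be estimated from one side at a time. The exponent changes because noisy units should be given wider bandwidths than precise ones. The theorem also covers covariate distributions that are no smoother than the regression function, and curvature bounds that hold only on average.

For inference, we give the bound in closed form and construct bias-aware intervals that reach it (Theorem 2). With standard kernels and optimized bandwidths, their excess length is within about half a percent of the bound.

This paper also builds on the minimax theory of linear functionals (Donoho and Liu, 1991; Donoho and Low, 1992; Donoho, 1994). That theory was brought to the RDD by Armstrong and Kolesár (2018, 2020), Gao (2018) and Imbens and Wager (2019), and we borrow its interval criterion and its duality argument. Our estimator has the augmented form of Robins, Rotnitzky and Zhao (1994), which Kato (2024) used to obtain doubly robust consistency in the RDD. Bandwidths that vary with the regressor are classical (Fan and Gijbels, 1992). What is new here is the bound itself, and the reduction of the RDD with covariates to a Gaussian problem that depends on the design through only two numbers.

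Section 2.1 gives the model and the bound for point estimation, and Section 2.2 treats inference. Section 3 interprets the results and states their limits. Section 4 describes a simple implementation. All proofs are in the Appendix.

## 2 Main result

### 2.1 Setup and efficiency bound for point estimation

We observe i.i.d. copies $(Y_i,X_i,Z_i)$, $i=1,\dots,n$, of $(Y,X,Z)$, with $Z\in\mathbb R^p$ and treatment $T=\mathbb I\{X\ge0\}$. Side $t=1$ is $[0,1]$, side $t=0$ is $[-1,0]$, and $\iota_t=2t-1$. On side $t$, let $\mu_t(x,z)$ and $\sigma_t^2(x,z)$ be the mean and variance of $Y$ given $(X,Z)=(x,z)$, extended to $x=0$ by continuity. Let $\xi=Y-\mu_T(X,Z)$.

Let $Q$ be the law of $Z$ given $X=0$, with expectation $\mathbb E_Q$ and $L^2$ norm $\|\cdot\|_Q$. The parameter of interest is
$$\tau=\mathbb E_Q[\Delta(Z)],\qquad\Delta(z)=\mu_1(0,z)-\mu_0(0,z).$$
Under the assumptions below, $\tau$ is the jump of $\mathbb E[Y|X=x]$ at zero. Primes denote derivatives in the first argument. A bound on a derivative means that the function being differentiated is absolutely continuous and that the bound holds almost everywhere.

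**Assumption 1.** *For a constant $C$ and a function $A\ge1$ with $\mathbb E_Q[A^6]\le C$, the following hold for $|x|\le1$ and all $z$.*

1. *$X$ has a density $f$ on $[-1,1]$ with $C^{-1}\le f(0)\le C$ and $|f'|\le C$.*
2. *The law of $Z$ given $X=x$ is $\rho(x,z)Q(dz)$, with $\rho(0,z)=1$ and $|\rho'|+|\rho''|\le A(z)$ on $[-1,1]$.*
3. *$|\mu_t(0,z)|+|\mu_t'(0,z)|\le A(z)$ and $|\mu_t''|\le C$.*
4. *$C^{-1}\le\sigma_t^2\le C$, $|(\sigma_t^2)'|\le C$, and $\mathbb E[\xi^4|X=x,Z=z]\le C$.*

**Assumption 2.** *For a known $M>0$ and a known subvector $S$ of $Z$, $|\mathbb E_Q[\mu_t''(x,Z)|S]|\le M$ on side $t=0,1$. In addition, one of the following is known to hold.*

- *Rough case: $\|\rho''(x,\cdot)\|_Q\le L$ for a known $L>0$.*
- *Smooth case: $\|\rho''(x,\cdot)-\rho''(y,\cdot)\|_Q\le C|x-y|$. In this case we set $L=0$.*

Let $\mathcal P(C)$ be the set of distributions satisfying both assumptions.

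Assumption 1 imposes no sparsity, no smoothness in $z$, and no restriction on $p$. Its second part expresses that the covariates are predetermined. It holds, with $C$ free of $p$, if $Z|X=x\sim N(xv,\Sigma)$ and $v^\top\Sigma^{-1}v$ is bounded.

In Assumption 2, the choice $S=Z$ bounds the curvature for each type of unit, while an empty $S$ bounds only the average curvature. The smooth case corresponds to the three derivatives of $\mathbb E[Z|X=x]$ assumed by Arai, Otsu and Seo (2021). The rough case requires only that $\mathbb E[\eta(Z)|X=x]$ have curvature at most $L\,\mathrm{Var}_Q(\eta)^{1/2}$ for every $\eta$.

Define
$$\bar\sigma_t^2(S)=\mathbb E_Q[\sigma_t^2(0,Z)|S],\qquad\nu=\mathbb E_Q[\bar\sigma_0^{4/3}+\bar\sigma_1^{4/3}],\qquad d^2=\mathrm{Var}_Q(\Delta),$$
$$\theta=(\theta_1,\theta_2)=(M^{1/5}\nu^{3/5},\ L^{1/5}d),\qquad r_n=(nf(0))^{-1/5}.$$

The bound is the value of the following Gaussian problem. Let $\mathcal G$ be the set of pairs $g=(g_1,g_2)$ of functions on $[0,\infty)$ and $\mathbb R$, respectively, with $|g_1''|\le1$ and $|g_2''|\le1$. We observe $W=(W_1,W_2)$, where $dW_c=g_c\,du+dN_c$ and $N_1,N_2$ are independent standard Brownian motions. Write $W_c(k)=\int k\,dW_c$ and set
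$$\tau_\theta(g)=\theta_1g_1(0)+\theta_2g_2(0),\qquad R(\theta)=\inf_{\check\tau}\sup_{g\in\mathcal G}\mathbb E_g[(\check\tau(W)-\tau_\theta(g))^2].\tag{2}$$

We now construct the estimator. Let $a_n=n^{-1/7}$. The observations with $|X_i|>a_n$ form the *training sample*. They eventually receive no weight in the final step, so the split costs nothing.

**Assumption 3.** *From the training sample we compute functions $\hat\mu_t(z)$, $\hat\mu_t'(z)$, $\hat\sigma_t(s)$ and numbers $\hat f>0$, $\hat\nu>0$, $\hat d\ge0$. The first two functions are bounded by $\log n$, the third takes values in a fixed compact subset of $(0,\infty)$, and*
$$\|\hat\mu_t-\mu_t(0,\cdot)\|_Q+\|\hat\mu_t'-\mu_t'(0,\cdot)\|_Q+\|\hat\sigma_t-\bar\sigma_t\|_Q+|\hat f-f(0)|+|\hat\nu-\nu|+|\hat d-d|\xrightarrow{p}0.$$

Any learning method may be used here. Define the bandwidths
$$h_t(s)=r_n(M^2\nu)^{-1/5}\bar\sigma_t(s)^{2/3},\qquad h_*=r_nL^{-2/5},\tag{3}$$
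where $h_*$ is used only in the rough case. Let $\hat h_t,\hat h_*,\hat r_n,\hat\theta$ denote plug-in estimates.

A *boundary* (*interior*) *kernel* is a function $k$ of bounded variation with compact support in $[0,\infty)$ (in $\mathbb R$) and $\int uk(u)du=0$. We call it *unit* if $\int k=1$ and *null* if $\int k=0$. For a boundary kernel $k$ and $u_i=\iota_tX_i/h$, let
$$w_{ti}(k,h)=\frac{\mathbb I\{T_i=t\}}{n\hat fh}\big[k(u_i)+(c_0+c_1u_i)\mathbb I\{|u_i|\le1\}\big],$$
with $c_0,c_1$ chosen so that $\sum_iw_{ti}=\int k$ and $\sum_iw_{ti}u_i=0$. The weights are set to zero if this system is singular. For an interior kernel $l$, define $w_{*i}(l,h)$ in the same way, with $u_i=X_i/h$ and without the factor $\mathbb I\{T_i=t\}$. With $\hat\Delta=\hat\mu_1-\hat\mu_0$, put
$$V_1(k)=\sum_{t=0}^1\iota_t\sum_{i=1}^nw_{ti}\big(k,\hat h_t(S_i)\big)\{Y_i-\hat\mu_t(Z_i)-\hat\mu_t'(Z_i)X_i\},\qquad V_2(l)=\sum_{i=1}^nw_{*i}(l,\hat h_*)\hat\Delta(Z_i).$$
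In the smooth case, $V_2(l)$ is instead $\int l$ times the intercept in the least squares regression of $\hat\Delta(Z_i)$ on $(1,X_i,X_i^2)$ over $|X_i|\le n^{-1/6}$.

Our basic estimator is $\hat\tau(k,l)=V_1(k)+V_2(l)$ for unit kernels $k,l$. Exact optimality under squared loss uses a bounded nonlinear correction:
$$\tilde\tau=\hat\tau(k_0,l_0)+\hat r_n^2\,\varphi\Big(\big(\hat r_n^{-2}V_1(k_j),\ \hat r_n^{-2}V_2(l_j)\big)_{j=1}^m\Big).\tag{4}$$
Here $k_0,l_0$ are unit kernels, the other kernels are null, and $\varphi$ is bounded and continuous. These ingredients are selected from a fixed list according to $\hat\theta$.

The lower bound is local. Call $P_0\in\mathcal P(C)$ *interior* if it satisfies Assumption 2 with $M$, and in the rough case $L$, replaced by smaller constants. For $C_1\ge C$, let $\mathcal N_n$ be the set of $P\in\mathcal P(C_1)$ such that:

- $P$ has the same law of $X$ as $P_0$, and coincides with $P_0$ on $\{|X|>a_n\}$;
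- $dQ/dQ_0$, $\mu_t(0,z)$, $\mu_t'(0,z)$ and $\sigma_t(0,z)$ are within $a_n$ of their values under $P_0$, uniformly in $z$.

**Theorem 1.**

**(i)** *Let $P_0$ be interior. For all sufficiently large $C_1$,*
$$\lim_{c\to\infty}\liminf_{n\to\infty}\ \inf_{\check\tau_n}\sup_{P\in\mathcal N_n}\mathbb E_P\big[\min\{c,\ r_n^{-4}(\check\tau_n-\tau(P))^2\}\big]\ge R(\theta(P_0)),$$
*where the infimum is over all estimators.*

**(ii)** *For each $\varepsilon>0$ there is an estimator of the form (4) with the following property. For every $C$, every $c$, and every sequence $P_n\in\mathcal P(C)$ of arbitrary dimensions $p_n$ along which Assumption 3 holds,*
$$\limsup_{n\to\infty}\Big\{\mathbb E_{P_n}\big[\min\{c,\ r_n^{-4}(\tilde\tau-\tau(P_n))^2\}\big]-R(\theta(P_n))\Big\}\le\varepsilon.$$

Appendix A.1 contains the proof. In the smooth case, $R(\theta)=R(1,0)\theta_1^2$, so the minimax risk is
$$R(1,0)\,M^{2/5}\nu^{6/5}(nf(0))^{-4/5}$$
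with a universal constant $R(1,0)$. Without covariates and with error variance $\sigma_*^2$, we have $\nu=2\sigma_*^{4/3}$. Equating the two values of $\nu$ for $S=Z$ gives (1).

The next result shows that Assumption 3 places no further restriction on the distribution when $p$ is fixed, however large.

**Proposition 1.** *For each $p$ and $C$ there is a single first step that satisfies Assumption 3 for every $P_0\in\mathcal P(C)$, every $C_1$, and every sequence $P_n\in\mathcal N_n$. Hence Theorem 1 (i) holds with equality, and also with $\limsup$ in place of $\liminf$.*

### 2.2 Inference

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L^2(du)$. For a unit kernel, define
$$b(k)=\sup_{|g''|\le1}|\langle k,g\rangle-g(0)|,\qquad\kappa(k)=b(k)^{1/5}\|k\|^{4/5}.$$
Let $\kappa_1$ and $\kappa_2$ be the infima of $\kappa(k)$ over unit boundary and unit interior kernels. The explicit form of the bound involves
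$$\Omega=\big\{(\kappa_1\theta_1)^{5/3}+(\kappa_2\theta_2)^{5/3}\big\}^{3/5}=\big\{\kappa_1^{5/3}M^{1/3}\nu+\kappa_2^{5/3}L^{1/3}d^{5/3}\big\}^{3/5}.\tag{5}$$
The normalized worst-case bias and variance of $\hat\tau(k,l)$ are
$$\mathcal B=\theta_1b(k)+\theta_2b(l),\qquad\mathcal V=\theta_1^2\|k\|^2+\theta_2^2\|l\|^2.$$
Let $\hat{\mathcal B},\hat{\mathcal V}$ be their plug-in estimates. Let $z_q$ be the standard normal $q$-quantile, and $\mathrm{cv}_\alpha(x)$ the $1-\alpha$ quantile of $|N(x,1)|$.

Following Armstrong and Kolesár (2018), we judge an interval $[\check c_n,\infty)$ by the $q$-quantile of its excess length $\tau-\check c_n$. Fix $\alpha,q\in(0,1)$ with $\delta=z_{1-\alpha}+z_q>0$.

**Theorem 2.**

**(i)** *Let $P_n\in\mathcal P(C)$ satisfy Assumption 3, and let $k,l$ be unit kernels. The intervals*
$$\big[\hat\tau(k,l)-\hat r_n^2(\hat{\mathcal B}+z_{1-\alpha}\hat{\mathcal V}^{1/2}),\ \infty\big)\quad\text{and}\quad\hat\tau(k,l)\pm\hat r_n^2\hat{\mathcal V}^{1/2}\mathrm{cv}_\alpha(\hat{\mathcal B}/\hat{\mathcal V}^{1/2})\tag{6}$$
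*cover $\tau(P_n)$ with asymptotic probability at least $1-\alpha$.*

**(ii)** *Let $P_0$ be interior and $C_1$ sufficiently large. Every $\check c_n$ with $\liminf_n\inf_{P\in\mathcal N_n}P\{\check c_n\le\tau(P)\}\ge1-\alpha$ satisfies*
$$\liminf_{n\to\infty}\sup_{P\in\mathcal N_n}\big\{q\text{-quantile of }r_n^{-2}(\tau(P)-\check c_n)\big\}\ge5\cdot2^{-7/5}\delta^{4/5}\,\Omega(P_0).$$

**(iii)** *For each $\varepsilon>0$, the kernels can be selected according to $\hat\theta$ so that, along every sequence as in (i), the first interval in (6) retains its coverage and the $q$-quantile of its excess length, divided by $r_n^2$, is at most $5\cdot2^{-7/5}\delta^{4/5}\Omega(P_n)+\varepsilon+o(1)$.*

**Remark 1.** [Constants] Gao (2018) and Zhao (1997) computed the minimum of $\|g\|^2$ subject to $g(0)=1$ and $|g''|\le1$. It is about $0.26672$ on $[0,\infty)$ and $2\times0.76402$ on $\mathbb R$. By Lemma A.4 below, $\kappa_1\approx1.0286$ and $\kappa_2\approx0.5117$. Local linear regression with the triangular kernel has equivalent kernel $6(1-u)(1-2u)$ on $[0,1]$, with $\kappa=1.152^{1/5}\approx1.0287$. The Epanechnikov kernel has $\kappa=0.036^{1/5}\approx0.5144$. Little is lost by using these two kernels.

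**Remark 2.** [Efficiency comparison] Consider a conventional kernel RDD estimator applied to $Y-\eta(Z)$, with its own bandwidth on each side. The estimators of CCFT, Arai, Otsu and Seo (2021), Kreiß and Rothe (2023) and NOR are of this form to first order. Take a design in which $Z$ is independent of $X$, and let $s_t^2=\mathrm{Var}_Q(\mu_t(0,Z)-\eta(Z))$.

On side $t$, the adjusted outcome has variance $\mathbb E_Q[\sigma_t^2]+s_t^2$, and its curvature under local perturbations ranges up to $M+Ls_t$. Optimizing the kernel and bandwidths as in Appendix A.2 gives the excess length of Theorem 2 with $\Omega$ replaced by $\Omega_\eta$, where
$$\Omega_\eta^{5/3}=\kappa_1^{5/3}\sum_{t=0}^1(M+Ls_t)^{1/3}(\mathbb E_Q[\sigma_t^2]+s_t^2)^{2/3}\ \ge\ \kappa_1^{5/3}\big(M^{1/3}\nu+2^{-2/3}L^{1/3}d^{5/3}\big).$$
The inequality follows from the Hölder and Jensen inequalities and $s_0+s_1\ge d$. Note that $2^{-2/3}\kappa_1^{5/3}\approx0.66$ while $\kappa_2^{5/3}\approx0.33$. If $L=0$, the inequality is strict whenever $d>0$. Hence $\Omega_\eta>\Omega$ for every $\eta$, unless $d=0$ and both $\bar\sigma_t$ are constant.

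Matching the bound then takes $(\Omega_\eta/\Omega)^{5/2}$ times as many observations. Consider the smooth case with $S=Z$, $\sigma_0=\sigma_1=\sigma$, and NOR's optimal $\eta$.

- If $\sigma$ is constant, this factor is $1+d^2/(4\sigma^2)$.
- If $d=0$, it is $\mathbb E_Q[\sigma^2]/\mathbb E_Q[\sigma^{4/3}]^{3/2}$. This is about $2.04$ when one unit in ten has ten times the standard deviation of the rest.

Neither factor is bounded across designs.

**Remark 3.** [Size of $R$] With optimized kernels, the worst-case risk of $\hat\tau(k,l)$ approaches $\frac54 4^{1/5}\Omega^2$. For a bounded normal mean, the minimax risk is at least $4/5$ of the minimax linear risk (Donoho, Liu and MacGibbon, 1990). Apply this to the segment between $\pm g/2$, where $g$ is the nearly extremal pair of Appendix A.2 for $\delta=4$. This gives
$$4^{1/5}\Omega^2\le R(\theta)\le\tfrac54\,4^{1/5}\Omega^2.$$

## 3 Discussion

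### 3.1 Origin of the exponent 4/3

If units of type $s$ receive bandwidth $h(s)$, the worst-case bias is proportional to $\mathbb E_Q[h^2]$ and the variance to $\mathbb E_Q[\bar\sigma^2/h]$. Minimizing the second for a given value of the first yields $h\propto\bar\sigma^{2/3}$. Both are then multiples of $\mathbb E_Q[\bar\sigma^{4/3}]$. A randomized experiment has no bias to allocate among units, which is why only second moments enter Hahn's bound. With an empty $S$, this gain is unavailable, but the gain from effect heterogeneity remains.

### 3.2 Scope

The results are first-order asymptotic statements for the sharp RDD. We do not treat fuzzy or kink designs, and we report no numerical experiments. The constants $M$ and $L$ are supplied by the researcher, as is usual for honest inference. Unlike NOR's method, our bias bound uses consistency of the first step, including the slope $\mu_t'$. The correction $\varphi$ in (4) is shown to exist but is not explicit. We claim exact optimality for squared loss and one-sided intervals, and only validity for the two-sided interval in (6).

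## 4 Recommendation for Implementation

The following steps implement $\hat\tau(k,l)$ in the smooth case.

1. On the training sample, estimate the conditional mean of $Y$, its slope in $X$, and its conditional variance at the cutoff from each side. Compute $\hat f$ and $\hat\nu$.
2. Assign unit $i$ on side $t$ the bandwidth $\{480/(n\hat fM^2\hat\nu)\}^{1/5}\hat\sigma_t(S_i)^{2/3}$. Give it the weight it would have in a triangular-kernel local linear regression run with that bandwidth on its side.
3. Sum the weighted residuals on each side and take the difference. Add the local quadratic estimate of $\mathbb E[\hat\Delta(Z)|X=0]$, computed from both sides together.
4. Report (6), with $b(k)=0.05\cdot480^{2/5}$ and $\|k\|^2=4.8\cdot480^{-1/5}$.

The constant $480$ minimizes $\mathcal B^2+\mathcal V$. The proofs cover these weights, since they use only the two moment identities and the approximation (A.2) below.

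## A Mathematical appendix

Throughout, $K$ is a generic constant, and $\mathcal G_0=\{g\in\mathcal G:g_c(0)=g_c'(0)=0,\ c=1,2\}$. This set is compact under locally uniform convergence. The bandwidths (3) satisfy
$$\begin{aligned}
M\sum_t\mathbb E_Q[h_t^2]&=r_n^2\theta_1,&\sum_t\mathbb E_Q\Big[\frac{\bar\sigma_t^2}{nf(0)h_t}\Big]&=r_n^4\theta_1^2,&nf(0)M^2\sum_t\mathbb E_Q\Big[\frac{h_t^5}{\bar\sigma_t^2}\Big]&=1,\\
Ld\,h_*^2&=r_n^2\theta_2,&\frac{d^2}{nf(0)h_*}&=r_n^4\theta_2^2,&nf(0)L^2h_*^5&=1.
\end{aligned}\tag{A.1}$$

### A.1 Proof of Theorem 1

We first extract the Gaussian experiment from the data, then embed it in the model, and finally show that the two constructions give the same risk.

#### A.1.1 Extracting the Gaussian experiment

Let $\mathcal D_n$ consist of $X_1,\dots,X_n$ and the training sample, and let $\tau_*=\mathbb E_Q[\hat\Delta]$.

**Lemma A.1.** *Let $P_n\in\mathcal P(C)$ satisfy Assumption 3. There are events $\mathcal E_n\in\sigma(\mathcal D_n)$ with $P_n(\mathcal E_n)\to1$ and the following property. For any realizations of $\mathcal D_n$ in $\mathcal E_n$, every subsequence has a further subsequence along which $\theta(P_n)$ and $\hat\theta$ have a common limit $\theta$ and, for some $g\in\mathcal G_0$,*
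$$r_n^{-2}\Big(V_1(k)-(\tau-\tau_*)\textstyle\int k,\ \ V_2(l)-\tau_*\int l\Big)\xrightarrow{d}\big(\theta_1W_1(k),\ \theta_2W_2(l)\big)$$
*conditionally on $\mathcal D_n$, jointly for any finite collection of kernels.*

**Proof.** Let $\mathcal E_n$ be the event that the errors in Assumption 3 are below a suitable sequence tending to zero, and that the empirical distribution function of $X$ is uniformly within $n^{-1/3}$ of the true one. Fix realizations in $\mathcal E_n$. All moments below are conditional on them. The pairs $(Y_i,Z_i)$ with $|X_i|\le a_n$ are conditionally independent, each with the law of $(Y,Z)$ given $X=X_i$.

Integration by parts gives $(nf(0)h)^{-1}\sum_i\psi(X_i/h)=\int\psi+o(1)$. This holds uniformly over $h\in[r_n/K,Kn^{-1/6}]$ and over $\psi$ with support in $[-K,K]$ and total variation at most $K$. Hence $c_0,c_1\to0$. Uniformly over $h\in[r_n/K,Kr_n]$ and $i$ on side $t$,
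$$nf(0)h\,w_{ti}(k,h)=k(\iota_tX_i/h)+o(1),\qquad w_{ti}(k,h)=0\ \text{ if }|X_i|>Kr_n.\tag{A.2}$$
The same holds for $w_{*i}$. In particular, $O(nr_n)$ weights are nonzero, and each is $O(1/(nr_n))$.

*Mean of $V_1$.* Put
$$m_t(x,z)=\mu_t(x,z)-\hat\mu_t(z)-\hat\mu_t'(z)x,\qquad\zeta_t(z)=|m_t(0,z)|+|m_t'(0,z)|.$$
Then $\|\zeta_t\|_Q\to0$ and
$$\mathbb E[V_1(k)]=\sum_t\iota_t\int\sum_iw_{ti}(k,\hat h_t(s))\,m_t(X_i,z)\rho(X_i,z)\,Q(dz).$$
For $|x|\le Kr_n$,
$$|(m_t\rho)''-\mu_t''|=|\mu_t''(\rho-1)+2m_t'\rho'+m_t\rho''|\le K(\zeta_t+r_n)A,$$
and the right side has $Q$-integral $o(1)$. So $m_t\rho$ is the sum of three terms: an affine function of $x$ with intercept $m_t(0,z)$, the function
$$q_t(x,z)=\mu_t(x,z)-\mu_t(0,z)-\mu_t'(0,z)x,$$
and a remainder that contributes $o(r_n^2)$.

For each $z$, the weights map the affine part exactly to $m_t(0,z)\int k$, and $\sum_t\iota_t\mathbb E_Q[m_t(0,Z)]=\tau-\tau_*$. The bandwidth depends on $z$ only through $s$. We may therefore replace $q_t$ by $\bar q_t(x,s)=\mathbb E_Q[q_t(x,Z)|S=s]$, which has $|\bar q_t''|\le M$. By (A.2),
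$$\mathbb E[V_1(k)]=(\tau-\tau_*)\textstyle\int k+\langle k,G\rangle+o(r_n^2),\qquad G(u)=\sum_t\iota_t\mathbb E_Q[\bar q_t(\iota_t\hat h_t(S)u,S)].$$
Here $G(0)=G'(0)=0$. By (A.1), $|G''|\le M\sum_t\mathbb E_Q[\hat h_t^2]=r_n^2(\theta_1(P_n)+o(1))$. The Arzelà–Ascoli theorem gives a subsequence along which $\theta(P_n)\to\theta$ and $r_n^{-2}G\to\theta_1g_1$ locally uniformly, with $g_1$ as required.

*Mean of $V_2$ in the rough case.* Let $H(x)=\int\hat\Delta(z)\rho(x,z)Q(dz)$, so that $H(0)=\tau_*$. Since $\mathbb E_Q[\rho'']=0$, we have
$$|H''|\le L\,\mathrm{Var}_Q(\hat\Delta)^{1/2}=L(d+o(1)).$$
The same argument gives $r_n^{-2}(\mathbb E[V_2(l)]-\tau_*\int l)\to\theta_2\langle l,g_2\rangle$ along a subsequence.

*Covariances.* The residual in $V_1$ is $\xi_i+m_t(X_i,Z_i)$. For $|x|\le Kr_n$,
$$\int m_t^2\rho\,dQ\le\|m_t(x,\cdot)\|_Q^2+Kr_n\mathbb E_Q[(A+\log n)^2A]=o(1).$$
Thus the terms in $m_t$ contribute variance $o(1/(nr_n))=o(r_n^4)$.

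The terms in $\xi_i$ are uncorrelated with $V_2$. We have $\sigma_t^2(x,z)\rho(x,z)=\sigma_t^2(0,z)+O(r_nA)$. By (A.1) and (A.2),
$$\mathrm{Cov}(V_1(k),V_1(\tilde k))=\langle k,\tilde k\rangle\sum_t\mathbb E_Q\Big[\frac{\bar\sigma_t^2}{nf(0)\hat h_t}\Big]+o(r_n^4)=r_n^4\{\theta_1^2\langle k,\tilde k\rangle+o(1)\}.$$
Likewise $\mathrm{Var}(\hat\Delta(Z)|X=x)=d^2+o(1)$ for $|x|\le a_n$. This gives $\mathrm{Cov}(V_2(l),V_2(\tilde l))=r_n^4\{\theta_2^2\langle l,\tilde l\rangle+o(1)\}$.

After division by $r_n^2$, the fourth moments of the summands involving $\xi_i$ or $\hat\Delta(Z_i)$ add up to $O(\log^4n/(nr_n))$. Lyapunov's theorem completes the rough case.

*The smooth case.* Now $H''$ is Lipschitz with a bounded constant. The local quadratic intercept therefore has bias $O(n^{-1/2})$ and standard deviation $O(n^{-5/12})$. Both are $o(r_n^2)$, in agreement with $\theta_2=0$. $\square$

#### A.1.2 Embedding the Gaussian experiment

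**Lemma A.2.** *For each interior $P_0$ there is $C_1$ with the following property. Let $g^1,\dots,g^J\in\mathcal G$ be compactly supported, with second derivatives bounded by some $\gamma<1$, and with $g_2^j=0$ if $\theta_2=0$. For large $n$ there are distributions $\tilde P_n$ and $P_{n,j}\in\mathcal N_n$ such that*
$$r_n^{-2}\{\tau(P_{n,j})-\tau(\tilde P_n)\}\to\tau_\theta(g^j),$$
*and the log likelihood ratios $\log dP_{n,j}^{\otimes n}/d\tilde P_n^{\otimes n}$ converge jointly under $\tilde P_n$ to those of $g^j$ against $g=0$ in the Gaussian experiment.*

**Proof.** Choose $D$ so that all the functions $g_1^j(\iota_tx/h_t(s))$, and in the rough case $g_2^j(x/h_*)$, vanish for $|x|\ge Dr_n$. We first remove the curvature of $P_0$ on this window, and then perturb. The law of $X$ is never changed. If $\theta_2=0$, the law of $Z$ given $X$ is not changed either, and the steps concerning it are omitted.

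*Flattening the outcome.* On side $t$ and for $|x|\le Dr_n$, replace $\mu_t(\cdot,z)$ by its tangent line at $x=\iota_tDr_n$. Replace the law of $\xi$ by its law at that same point. This changes $\mu_t(0,z)$ by $O(r_n^2)$, and $\mu_t'(0,z)$ and $\sigma_t(0,z)$ by $O(r_n)$, uniformly in $z$.

*Flattening the covariate law.* Let $L_0<L$ bound $\|\rho''\|_Q$ under $P_0$. Take $\eta\in(0,1)$ with $L_0(1+2\eta)<L$. Choose a smooth, compactly supported $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $[-D,D]$ and $|u\chi'|+|u^2\chi''|\le\eta$. A slowly varying function of $\log|u|$ will do.

Let $B_n=\{A\le\log n\}$. Let $\Pi\psi=\mathbb I_{B_n}(\psi-\mathbb E_Q[\psi|B_n])$, which is an orthogonal projection in $L^2(Q)$. With $\varrho(x,z)=\rho(x,z)-1-x\rho'(0,z)$, define
$$\tilde\rho=\rho-\chi(x/r_n)\,\Pi\varrho.$$
Off $B_n$ we have $\tilde\rho=\rho$. On $B_n$ we have $\tilde\rho=1+O(r_n\log n)$ for $|x|\le Kr_n$. Also $\mathbb E_Q[\tilde\rho]=1$ and $\tilde\rho(0,z)=1$. Thus $\tilde\rho$ is a conditional density. Next,
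$$\tilde\rho''=(I-\chi\Pi)\rho''-2r_n^{-1}\chi'\,\Pi\varrho'-r_n^{-2}\chi''\,\Pi\varrho.$$
The operator $I-\chi\Pi$ is a contraction, $\|\varrho'\|_Q\le L_0|x|$, and $\|\varrho\|_Q\le L_0x^2/2$. Hence $\|\tilde\rho''\|_Q\le L_0(1+2\eta)$. For $|x|\le Dr_n$, the identity $\mathbb E_Q[\rho'']=0$ gives
$$\|\tilde\rho''\|_Q=\|(I-\Pi)\rho''\|_Q\le K\|A\,\mathbb I_{B_n^c}\|_Q\to0.$$
Let $\tilde P_n$ be the distribution obtained from these two steps.

*Perturbing.* Let $e=\Pi\Delta/\|\Pi\Delta\|_Q$. Then $|e|\le KA\,\mathbb I_{B_n}$, $\mathbb E_Q[e]=0$, $\|e\|_Q=1$ and $\mathbb E_Q[e\Delta]\to d$.

With conditional moments taken under $\tilde P_n$ on the window, put
$$\xi^\circ=\xi\,\mathbb I\{|\xi|\le\log n\},\qquad\psi=\frac{\xi^\circ-\mathbb E[\xi^\circ|X,Z]}{\mathbb E[\xi\xi^\circ|X,Z]}.$$
Then $|\psi|\le K\log n$. Conditionally on $(X,Z)$, we have $\mathbb E[\psi]=0$, $\mathbb E[\xi\psi]=1$ and $\mathbb E[\psi^2]=\sigma_t^{-2}(0,Z)+o(1)$ uniformly. Define
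$$\beta_j(x,z)=\iota_tMh_t(s)^2\,\frac{\sigma_t^2(0,z)}{\bar\sigma_t^2(s)}\,g_1^j\Big(\frac{\iota_tx}{h_t(s)}\Big),\qquad\lambda_j(x,z)=Lh_*^2\,g_2^j\Big(\frac x{h_*}\Big)e(z),$$
$$\frac{dP_{n,j}}{d\tilde P_n}=(1+\lambda_j/\tilde\rho)(1+\beta_j\psi)=:1+v_j.$$
Thus the covariate density becomes $\tilde\rho+\lambda_j$, and the regression function is shifted by $\beta_j$. We have $\sup|v_j|=O(r_n^2\log n)$.

*Membership in $\mathcal N_n$.* The new law of $Z$ at the cutoff has density $1+O(r_n^2\log n)$ with respect to $Q$. This changes the quantities bounded in Assumption 2 by $o(1)$. On the window,
$$|\mathbb E_Q[\beta_j''|S]|\le\gamma M,\qquad\|\tilde\rho''+\lambda_j''\|_Q\le\gamma L+o(1).$$
Outside the window there is slack, because $P_0$ is interior and $L_0(1+2\eta)<L$. So Assumption 2 holds for large $n$.

On the window, the new error variance is the old one plus $\beta_j\mathbb E[\xi^2\psi|X,Z]-\beta_j^2$. The coefficient $\mathbb E[\xi^2\psi|X,Z]$ is bounded and constant in $x$ on each side, so this variance is Lipschitz in $x$. The remaining bounds in Assumption 1 hold for large $n$ with envelope $KA$ and a constant depending only on $P_0$, $M$ and $L$. All modifications are confined to $|x|\le Kr_n$, and all quantities at the cutoff move by $o(a_n)$. Hence $P_{n,j}\in\mathcal N_n$.

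*Limits.* By (A.1),
$$\tau(P_{n,j})-\tau(\tilde P_n)=M\sum_t\mathbb E_Q[h_t^2]\,g_1^j(0)+Lh_*^2\,\mathbb E_Q[e\Delta]\,g_2^j(0)+o(r_n^2)=r_n^2\{\tau_\theta(g^j)+o(1)\}.$$
Under $\tilde P_n$, each $v_j$ has mean zero. Since $\psi$ has conditional mean zero, a change of variables and the last column of (A.1) give
$$n\,\mathbb E[v_jv_{j'}]\to\langle g_1^j,g_1^{j'}\rangle+\langle g_2^j,g_2^{j'}\rangle.$$
As $\sup|v_j|\to0$, the log likelihood ratio equals $\sum_iv_{j,i}-\frac n2\mathbb E[v_j^2]+o_p(1)$. The Lindeberg theorem yields the claim. $\square$

#### A.1.3 Minimax risk in the Gaussian experiment

Lemma A.1 can transfer only continuous rules based on finitely many kernels. Lemma A.2 can transfer only finite priors on compactly supported functions. The next lemma shows that neither restriction matters.

If $\theta_2=0$, we delete $g_2$ and $W_2$ throughout. This leaves $R(\theta)$ unchanged, because for fixed $g_2$ the process $W_2$ is independent noise.

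**Lemma A.3.** *Fix $\theta$, unit kernels $k_0,l_0$, and $\varepsilon>0$.*

*(a) For some null kernels $k_j,l_j$ and some bounded continuous $\varphi$, the rule*
$$\theta_1W_1(k_0)+\theta_2W_2(l_0)+\varphi\big((\theta_1W_1(k_j),\theta_2W_2(l_j))_{j=1}^m\big)$$
*has maximum risk over $\mathcal G$ at most $R(\theta)+\varepsilon$.*

*(b) Some prior on finitely many compactly supported elements of $\mathcal G$ has Bayes risk at least $R(\theta)-\varepsilon$.*

**Proof.** Let $R^+$ be the infimum of the maximum risks in (a), and $R^-$ the supremum of the Bayes risks in (b). Clearly $R^-\le R(\theta)\le R^+$. We prove $R^+\le R^-$.

Write $\mathrm{mmse}(\zeta|\mathcal F)=\mathbb E[\mathrm{Var}(\zeta|\mathcal F)]$. If $|\zeta|\le K$, a change of size $\eta$ in the total variation of the joint law changes this quantity by at most $4K^2\eta$. We use this fact repeatedly.

*Step 1: a least favorable prior.* The risk of a rule in (a) is unchanged when affine functions are added to $g$, and it is continuous on $\mathcal G_0$. These rules form a convex set. The average risk is convex in the rule, and it is affine and continuous on the compact convex set of priors on $\mathcal G_0$. By the minimax theorem of Fan (1953), the infimum over rules and the maximum over priors can be interchanged.

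Let $\mathcal I$ be the $\sigma$-field generated by $W$ evaluated at null kernels, and put
$$\zeta=\tau_\theta(g)-\theta_1W_1(k_0)-\theta_2W_2(l_0).$$
Bounded continuous functions of finitely many generators are dense in $L^2(\mathcal I)$. So there is a prior $\pi$ on $\mathcal G_0$ under which $\mathrm{mmse}(\zeta|\mathcal I)=R^+$.

*Step 2: the affine part.* This is the Hunt–Stein argument. Add to $g\sim\pi$ an independent pair of affine functions whose four coefficients are uniform on $[-D,D]^4$. This changes neither $\zeta$ nor the generators of $\mathcal I$.

The data $W$ are equivalent to $\mathcal I$ together with a vector $\mathbf t$ of four linear statistics that reproduce these coefficients, two of them being $W_1(k_0)$ and $W_2(l_0)$. The vector $\mathbf t$ equals the coefficient vector plus a term whose law does not depend on $D$. As $D\to\infty$, the joint law therefore comes within $o(1)$ in total variation of one in which $\mathbf t$ is independent of $(\zeta,\mathcal I)$. Approximating $\zeta$ in $L^2$ by bounded variables, we obtain
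$$\mathrm{mmse}(\tau_\theta|W)=\mathrm{mmse}(\zeta|\mathcal I,\mathbf t)\to R^+.$$
Fix $D$ such that the left side is at least $R^+-\varepsilon$. Under this prior $\tau_\theta$ is bounded. From now on $K$ may depend on $D$.

*Step 3: distant values of $g$ carry almost no extra information.* The argument resembles the observability method in nonlinear filtering (van Handel, 2009). For an integer $U$, let $\mathcal F_U$ be generated by $W$ on $[-U,U]$, and let $m_U=\mathbb E[\tau_\theta|\mathcal F_U]$. Let $\Gamma_U\in\mathbb R^6$ collect the values and slopes of $g_1$ at $U$ and of $g_2$ at $\pm U$. We claim that, for each $a\in\mathbb R^6$,
$$\mathbb E\,\big|\mathbb E[(\tau_\theta-m_U)e^{ia^\top\Gamma_U}|\mathcal F_U]\big|\to0\quad\text{as }U\to\infty.\tag{A.3}$$

Second derivatives are bounded. So for any $\eta>0$ there is a pair $k_U$ of step functions, supported in $U<|u|\le U+1$ and with norm independent of $U$, such that $|a^\top\Gamma_U-\langle k_U,g\rangle|\le\eta$ for all $g\in\mathcal G$. Inner products and $W(k_U)$ are here summed over the two components. The noise outside $[-U,U]$ is independent of $(g,\mathcal F_U)$. Therefore
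$$\mathbb E[(\tau_\theta-m_U)e^{i\langle k_U,g\rangle}|\mathcal F_U]=e^{\|k_U\|^2/2}\,\mathbb E[(m_{U+1}-m_U)e^{iW(k_U)}|\mathcal F_U].$$
The right side tends to zero in $L^1$ by martingale convergence. Letting $\eta\to0$ proves (A.3). By uniform approximation, (A.3) extends to every continuous function of $\Gamma_U$ that is periodic in each coordinate.

Now fix a small $\eta\le1/10$. Round each coordinate of $\Gamma_U$ at random to one of its two neighbors in $\eta\mathbb Z$, with probabilities linear in the coordinate. Call the result $\mathbf j$, and let $\bar{\mathbf j}$ be its residue modulo $N\eta$ for an integer $N$.

The residue takes finitely many values, whose conditional probabilities given $(g,W)$ are continuous periodic functions of $\Gamma_U$. Hence
$$\mathbb E\big|\mathbb E[\tau_\theta-m_U|\mathcal F_U,\bar{\mathbf j}]\big|=\sum_j\mathbb E\big|\mathbb E[(\tau_\theta-m_U)\mathbb I\{\bar{\mathbf j}=j\}|\mathcal F_U]\big|\to0.$$
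Since $\tau_\theta$ is bounded, $\mathrm{mmse}(\tau_\theta|\mathcal F_U,\bar{\mathbf j})=\mathrm{mmse}(\tau_\theta|\mathcal F_U)-o(1)$.

Moreover, $\Gamma_U$ can be estimated from $W$ on $U-1\le|u|\le U$ with mean squared error bounded uniformly in $U$ and $g$. So $\mathbf j$ can be recovered from $(\mathcal F_U,\bar{\mathbf j})$, except with probability at most $K/(N\eta)^2$. Choosing first $N$ and then $U$ large gives
$$\mathrm{mmse}(\tau_\theta|\mathcal F_U,\mathbf j)\ge R^+-2\varepsilon.$$
The variable $\mathbf j$ is independent of the noise. Thus, for some value $j$, the prior conditioned on $\mathbf j=j$ has Bayes risk at least $R^+-2\varepsilon$ based on $\mathcal F_U$. Under this prior, every coordinate of $\Gamma_U$ is within $\eta$ of that of $j$.

*Step 4: a common continuation.* Keep each $g$ on $[-U,U]$, and redefine it beyond each endpoint as a sum of two functions.

- The first is common to all $g$. It is affine on the next unit interval, with value and slope given by $j$, and then returns to zero with curvature at most one.
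- The second is the cubic on that unit interval which restores the value and slope of $g$ at the endpoint and vanishes with its derivative at the other end. It is zero afterwards. Its size and curvature are at most $10\eta\le1$.

The new functions belong to $\mathcal G$ and have a common compact support. The law of $W$ outside $[-U,U]$ is within $K\eta$ in total variation of a law that does not depend on $g$. So the Bayes risk based on all of $W$ is at least $R^+-2\varepsilon-K\eta$.

Finally, the new functions form a totally bounded set in the supremum norm. Replacing them by a fine finite net changes the Bayes risk arbitrarily little. Since $\eta$ and $\varepsilon$ are arbitrary, $R^-\ge R^+$. $\square$

#### A.1.4 Proof of (i)

Take the prior of Lemma A.3 (b), with weights $\pi_j$, and multiply its atoms by $\gamma<1$. For $\gamma$ near one, its Bayes risk is at least $R(\theta)-2\varepsilon$. Apply Lemma A.2. Let $\Lambda_{n,j}$ be the likelihood ratios, and let $t_{n,j}=r_n^{-2}\{\tau(P_{n,j})-\tau(\tilde P_n)\}$.

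The $t_{n,j}$ are bounded, and moving an estimate into their convex hull never increases the loss. So for large $c$ the truncation has no effect on the Bayes risk. The minimax risk over $\mathcal N_n$ is therefore at least
$$\mathbb E_{\tilde P_n}\Big[\min_a\sum_j\pi_j\Lambda_{n,j}(a-t_{n,j})^2\Big].$$
The integrand is a nonnegative continuous function of $(\Lambda_{n,j},t_{n,j})_j$. By the portmanteau theorem, the lower limit of this expectation is at least the Gaussian Bayes risk. Let $\varepsilon\to0$. $\square$

#### A.1.5 Proof of (ii)

Adding multiples of $W_1(k_0)$ and $W_2(l_0)$ to a rule shows that $R^{1/2}$ is Lipschitz in $\theta$. Regard a rule from Lemma A.3 (a) as a fixed function of $(\theta_1W_1,\theta_2W_2)$. Its risk is jointly continuous in $\theta$ and $g\in\mathcal G_0$.

Hence each point of $(0,\infty)\times[0,\infty)$ has a neighborhood on which one such rule has maximum risk at most $R(\theta)+\varepsilon$. Partition this set into a locally finite family of cells, each with closure inside one of these neighborhoods. In (4), use the rule attached to the cell containing $\hat\theta$.

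Fix realizations of $\mathcal D_n$ in $\mathcal E_n$, and pass to a subsequence as in Lemma A.1 along which the cell is constant. Then $r_n^{-2}(\tilde\tau-\tau)$ converges in conditional distribution to the error of that rule at some $g\in\mathcal G_0$. The limit of the truncated conditional risk is thus at most $R(\theta)+\varepsilon$. The realizations and the initial subsequence were arbitrary, the loss is bounded, and $P_n(\mathcal E_n)\to1$. The claim follows. $\square$

### A.2 Proof of Theorem 2

We use the standard duality of optimal recovery (see Donoho, 1994), in a version with compact supports.

**Lemma A.4.** *For $c=1,2$, let $\omega_c(\delta)$ be the supremum of $g(0)$ over compactly supported $g$ on the domain of $g_c$ with $|g''|\le2$ and $\|g\|\le\delta$. With the infimum taken over the corresponding unit kernels,*
$$\omega_c(\delta)=\inf_k\{2b(k)+\delta\|k\|\}=5\cdot2^{-7/5}\kappa_c\delta^{4/5}.$$

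**Proof.** Replacing $k$ by $k(\cdot/\lambda)/\lambda$ multiplies $b(k)$ by $\lambda^2$ and $\|k\|$ by $\lambda^{-1/2}$. Minimizing over $\lambda$ gives the second equality. The bound $g(0)\le2b(k)+\langle k,g\rangle$ shows that $\omega_c(\delta)$ is at most the infimum.

For the converse, restrict the $L^2$ norm to $|u|\le U$ and define
$$v(y)=\sup\{g(0):|g''|\le2,\ \|g-y\|\le\delta\}.$$
This concave function is bounded near $y=0$, so it has a supergradient $k$ there. Taking $y=g-\delta k/\|k\|$ gives
$$g(0)-\langle k,g\rangle+\delta\|k\|\le v(0)\quad\text{whenever }|g''|\le2.$$
Affine $g$ are unrestricted, so $\int k=1$ and $\int uk=0$. Hence $2b(k)+\delta\|k\|\le v(0)$. Approximating $k$ in $L^2$ by step functions with the same two moments shows that the infimum is at most $v(0)$.

Any $g$ feasible for $v(0)$ has $L^2$ norm $O(U^{-1/2})$ on some unit interval in $[1,U]$, and likewise in $[-U,-1]$ when $c=2$. On these intervals $g$ and $g'$ are uniformly $o(1)$, because $|g''|\le2$. Join $g$ to zero from there by a cubic, and multiply by $1-o(1)$. This gives $v(0)\le\omega_c(\delta)+o(1)$ as $U\to\infty$. $\square$

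**Proof of (i).** By Lemma A.1, every conditional subsequential limit of $r_n^{-2}(\hat\tau(k,l)-\tau)$ is normal with variance $\mathcal V>0$. Its mean is $\theta_1\langle k,g_1\rangle+\theta_2\langle l,g_2\rangle$ for some $g\in\mathcal G_0$, and is at most $\mathcal B$ in absolute value. Both coverage statements follow, as in Appendix A.1.5. $\square$

**Proof of (ii).** By Lemma A.4 and the equality case of Hölder's inequality,
$$\max_{\delta_1^2+\delta_2^2=\delta^2}\{\theta_1\omega_1(\delta_1)+\theta_2\omega_2(\delta_2)\}=5\cdot2^{-7/5}\delta^{4/5}\Omega.$$
So there is a compactly supported pair $g$ with curvature bounded by a constant less than $2$, with $\|g\|<\delta$, and with $\tau_\theta(g)$ within $\varepsilon$ of this value. Apply Lemma A.2 to $\pm g/2$, obtaining $P_{n,\pm}$.

Coverage gives $P_{n,-}\{\check c_n>\tau(P_{n,-})\}\le\alpha+o(1)$. By the Neyman–Pearson lemma and the convergence of the likelihood ratios,
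$$P_{n,+}\{\check c_n>\tau(P_{n,-})\}\le\Phi(\|g\|-z_{1-\alpha})+o(1)<q$$
for large $n$. Under $P_{n,+}$, the $q$-quantile of the excess length is therefore at least
$$\tau(P_{n,+})-\tau(P_{n,-})=r_n^2\{\tau_\theta(g)+o(1)\}.$$
Let $\varepsilon\to0$. $\square$

**Proof of (iii).** By the limit in (i), the normalized $q$-quantile is asymptotically at most $2\mathcal B+\delta\mathcal V^{1/2}$. Fix $\theta$ and unit kernels $k_1=k$, $k_2=l$. Put $\pi_c=(\theta_c\kappa(k_c))^{5/3}$.

For $s>0$, rescale each $k_c$ with $\theta_c>0$ so that $\theta_cb(k_c)=\pi_cs^2$. The functional $\kappa$ is scale invariant, so $\theta_c^2\|k_c\|^2=\pi_c/s$. Thus
$$\mathcal B=(\pi_1+\pi_2)s^2,\qquad\mathcal V=(\pi_1+\pi_2)/s,$$
$$\min_s\{2\mathcal B+\delta\mathcal V^{1/2}\}=5\cdot2^{-7/5}\delta^{4/5}(\pi_1+\pi_2)^{3/5}.$$
Taking $\kappa(k_c)$ near $\kappa_c$ brings this within $\varepsilon/2$ of the bound. By continuity, the same kernels are within $\varepsilon$ of the bound on a neighborhood of $\theta$. Select the kernels by cells as in Appendix A.1.5. The selection depends only on $\mathcal D_n$, so the argument for (i) still applies. $\square$

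### A.3 Proof of Proposition 1

The training sample has the same law under every $P\in\mathcal N_n$. By the definition of $\mathcal N_n$, the targets in Assumption 3 converge uniformly to those under $P_0$, and $dQ/dQ_0\to1$ uniformly. It therefore suffices to work under $P_0$. We use a partitioning estimator. Fix $t$, and write $\mu,\mu',\rho',\sigma^2$ for the values at $x=0$.

Let $\mathcal A_n$ be nested product partitions of $\mathbb R^p$, with at most $\max\{1,\log n\}$ cells, that together generate the Borel $\sigma$-field. For each cell $B$ and $j=0,1,2$, regress $Y^j\mathbb I\{Z\in B\}$ on $(1,X)$ over $a_n<\iota_tX\le2a_n$.

Under Assumption 1, these regression functions have bounded first derivatives, and bounded second derivatives for $j=0,1$. The conditional variances are bounded. All these bounds are uniform in $B$. Since $na_n^3\ge a_n^{-2}$, the three intercepts and the first two slopes estimate
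$$Q(B),\quad\int_B\mu\,dQ,\quad\int_B(\mu^2+\sigma^2)\,dQ,\quad\int_B\rho'\,dQ,\quad\int_B(\mu'+\mu\rho')\,dQ$$
with error $O_p(a_n\log n)$ uniformly in $B$.

Let $\mathbb E_n=\mathbb E_Q[\,\cdot\,|\mathcal A_n]$. Taking ratios gives estimates of
$$\mathbb E_n[\mu],\qquad\mathbb E_n[\mu'+\mu\rho']-\mathbb E_n[\mu]\,\mathbb E_n[\rho'],\qquad\mathbb E_n[\mu^2+\sigma^2]-\mathbb E_n[\mu]^2.$$
Their errors are uniformly $O_p(n^{-1/8})$ on cells with $Q(B)\ge(\log n)^{-4}$. Since $\mu,\mu',\rho'\in L^4(Q)$, martingale convergence shows that the three displayed functions tend in $L^2(Q)$ to $\mu$, $\mu'$ and $\sigma^2$.

Clip the first two estimates at $\pm\log n$, and the third to $[C^{-1},C]$. The remaining cells have total mass at most $(\log n)^{-3}$, so after clipping they contribute $o(1)$ to the squared errors. This defines consistent $\hat\mu_t$ and $\hat\mu_t'$, and a consistent estimate of $\sigma^2$.

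Average the last estimate over the cells that share a given $S$-cell, with weights proportional to the positive parts of the estimated $Q(B)$, and clip again. Jensen's inequality and martingale convergence show that the result, $\hat\sigma_t^2$, converges to $\bar\sigma_t^2$ in $L^2(Q)$. Averages over all cells with the same weights give consistent $\hat\nu$ and $\hat d$. Finally, $\hat f=\{1+\#\{i:a_n<|X_i|\le2a_n\}\}/(2na_n)$ is consistent.

The last assertion follows from Theorem 1 (ii) and the continuity of $R$. $\square$

## References

Arai, Y., T. Otsu and M. H. Seo (2021). Regression discontinuity design with potentially many covariates. arXiv:2109.08351.

Armstrong, T. B. and M. Kolesár (2018). Optimal inference in a class of regression models. *Econometrica* 86.

Armstrong, T. B. and M. Kolesár (2020). Simple and honest confidence intervals in nonparametric regression. *Quantitative Economics* 11.

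Calonico, S., M. D. Cattaneo, M. H. Farrell and R. Titiunik (2019). Regression discontinuity designs using covariates. *Review of Economics and Statistics* 101.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Donoho, D. L. and R. C. Liu (1991). Geometrizing rates of convergence, III. *Annals of Statistics* 19.

Donoho, D. L., R. C. Liu and B. MacGibbon (1990). Minimax risk over hyperrectangles, and implications. *Annals of Statistics* 18.

Donoho, D. L. and M. G. Low (1992). Renormalization exponents and optimal pointwise rates of convergence. *Annals of Statistics* 20.

Fan, J. and I. Gijbels (1992). Variable bandwidth and local linear regression smoothers. *Annals of Statistics* 20.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39.

Frölich, M. and M. Huber (2019). Including covariates in the regression discontinuity design. *Journal of Business & Economic Statistics* 37.

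Gao, W. Y. (2018). Minimax linear estimation at a boundary point. *Journal of Multivariate Analysis* 165.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66.

Hahn, J., P. Todd and W. van der Klaauw (2001). Identification and estimation of treatment effects with a regression-discontinuity design. *Econometrica* 69.

Imbens, G. and S. Wager (2019). Optimized regression discontinuity designs. *Review of Economics and Statistics* 101.

Kato, M. (2024). A note on doubly robust estimator in regression discontinuity designs. arXiv:2411.07978.

Kreiß, A. and C. Rothe (2023). Inference in regression discontinuity designs with high-dimensional covariates. *Econometrics Journal* 26.

Ma, J., Y. Sasaki and Z. Yu (2026). Generic covariate adjustment for regression discontinuity designs. arXiv:2609.29249.

Noack, C., T. Olma and C. Rothe (2021). Flexible covariate adjustments in regression discontinuity designs. arXiv:2107.07942.

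Robins, J. M., A. Rotnitzky and L. P. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89.

van Handel, R. (2009). Uniform observability of hidden Markov models and filter stability for unstable signals. *Annals of Applied Probability* 19.

Zhao, L. H. (1997). Minimax linear estimation in a white noise problem. *Annals of Statistics* 25.
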